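\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem*{conjectureNC}{Conjecture}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\res}{\mathrm{res}}

\title[Minimal ramification and Kummer towers]
{Minimal ramification over $\F_q(t)$ and Kummer towers}
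\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{12F12, 11R58, 11R34, 14H30}
\keywords{Minimal ramification, function fields, embedding problems,
Frattini covers, Hurwitz spaces}

\begin{document}

\begin{abstract}
Given a finite group $H$ and a prime $\ell$, we prove the Boston--Markin
conjecture over $\F_q(t)$ for the extensions $G$ of $H$ by $\ell$-groups, as soon
as $q$ is prime to $\ell|H|$ and exceeds a bound depending only on $H$, $\ell$ and
$d(G)-d(G^{\ab})$. In particular, one finite field serves for all the
$\ell$-Frattini covers of $H$, or for all the finite quotients of a compact
$\ell$-adic Lie group. For nilpotent kernels, we need at most one place more than
conjectured.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
When a finite group occurs as a Galois group over a global field, one may look for
its most economical realization. This is the minimal ramification problem:

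\begin{center}
\textit{How few primes can ramify in a Galois extension with a given group?}
\end{center}

Let $d(G)$ be the least number of generators of a finite group $G$. Boston and
Markin~\cite{BM} conjectured that over $\Q$ the answer for $G\neq 1$ is
$\max(1,d(G^{\ab}))$, the infinite place being counted. This is open even for
$\ell$-groups. For odd $\ell$, the method of Scholz and Reichardt realizes a group
of order $\ell^n$ with $n$ ramified primes \cite[Chapter 2]{Serre}, a bound refined
by Plans~\cite{Plans}. The conjectured value is known for semiabelian
$\ell$-groups, by the work of Kisilevsky, Neftin and Sonn~\cite{KS,KNS}.

\smallskip

Now let $q$ be a power of a prime $p$. We write $r_q(G)$ for the least number of
ramified places in a Galois extension of $\F_q(t)$ with group $G$ and with
constant field $\F_q$; it is infinite if there is no such extension. Let $p(G)$ be
the subgroup generated by the Sylow $p$-subgroups of $G$. The following analogue of
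the Boston--Markin conjecture was formulated and studied by De Witt~\cite{DW} and
by Bary-Soroker, Entin and Fehm~\cite{BEF}.

\begin{conjectureNC}
For every nontrivial finite group $G$, one has
$$r_q(G)=\max\big(1,\,d((G/p(G))^{\ab})\big).$$
\end{conjectureNC}

We only consider groups of order prime to $q$. The predicted value is then
$\max(1,d(G^{\ab}))$. It is a lower bound for $r_q(G)$, since the inertia groups
are cyclic and their conjugates generate $G$.

\smallskip

The papers \cite{DW,BEF} treat several particular families, among them abelian
groups and many symmetric and alternating groups. Two general methods are
available. The first solves successive embedding problems. It works over a fixed
$\F_q$, but the number of ramified places grows with the length of the group (see
for instance~\cite{JR}). The second counts points on Hurwitz spaces. In this way
Shusterman~\cite{Sh} obtained a quantitative form of the conjecture as
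$q\to\infty$, and Ellenberg and Shusterman~\cite{ES} obtained such results for $q$
fixed and large. Here the number of places is optimal, but $q$ has to be large in
terms of $G$ itself.

\subsection*{Results}
We show that the size of $q$ can be made independent of a normal $\ell$-subgroup of
$G$, whatever its order, its class or its derived length. By an \emph{extension of
$H$ by $N$} we mean a finite group $G$ with a normal subgroup $N$ and an
isomorphism $G/N\simeq H$.

\begin{theoremA}\label{theoA}
Let $H$ be a finite group, $\ell$ a prime and $c\geq 0$ an integer. There exists
$q_0=q_0(H,\ell,c)$ with the following property. If $q>q_0$ is prime to $\ell|H|$,
then
$$r_q(G)=\max(1,d(G^{\ab}))$$
for every extension $G\neq 1$ of $H$ by an $\ell$-group such that
$d(G)\leq d(G^{\ab})+c$.
\end{theoremA}

The group $H$ is arbitrary, and $d(G)$ need not be bounded. With $c=d(H)$, the
theorem applies at once to all the $\ell$-Frattini covers of $H$, which are the
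groups of Fried's modular towers~\cite{Fried}, and to the wreath products $P\wr H$
for all $\ell$-groups $P$. It also applies at once to all the finite quotients of a
finitely generated virtually pro-$\ell$ group (Corollary~\ref{coro-profinite}).

For nilpotent kernels we prove the following statement, in which $d_\ell$ denotes
the $\ell$-rank.

\begin{theoremA}\label{theoB}
Let $H$ be a finite group, $\Sigma$ a nonempty finite set of primes and $c\geq0$ an
integer. There exists $q_0=q_0(H,\Sigma,c)$ with the following property. Let
$q>q_0$ be prime to $|H|$ and to the primes of $\Sigma$, and let $G\neq1$ be an
extension of $H$ by a nilpotent $\Sigma$-group such that $d(G)\leq d(G^{\ab})+c$.
Then
$$r_q(G)\leq d(G^{\ab})+1.$$
Moreover $r_q(G)=\max(1,d(G^{\ab}))$, except possibly when
$d(G^{\ab})=d_\ell(H^{\ab})>0$ for some $\ell\in\Sigma$. In particular, there is no
exception when $H$ is perfect.
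\end{theoremA}

These results do not give the whole conjecture. They say nothing for $q\leq q_0$,
nor when $p$ divides $|G|$, and we do not know whether the dependence on $c$ can be
removed.

\smallskip

Let us describe the method. We start from one cover of the projective line and pull
it back by the maps $t\mapsto t^{\ell^j}$. Suitable places, which we call
primitive, stay prime in this Kummer tower. We may therefore climb the tower
without increasing the number of ramified places, and it is enough that all the
obstructions to embedding problems die on the way up. We show that this infinite
condition follows from one equality of dimensions at two consecutive levels. We
check such an equality on a cover over $\F_q((u))$ whose branch points are
gathered in clusters, and transfer it to $\F_q$ by the Lang--Weil estimate. This
estimate is only applied to finitely many varieties, which do not depend on~$G$.

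Several ingredients have a history. The substitution $t\mapsto t^{\ell^j}$ was used
by Hall~\cite{Hall} and Pollack~\cite{Pollack} to produce irreducible polynomials
over a fixed finite field. Our primitive places play the part of the primitive
primes in the theory of $p$-rational number fields~\cite{Mov}. The stabilization
criterion is an analogue, for a tower which is not Galois, of a theorem of
Fukuda~\cite{Fukuda} on $\Z_p$-extensions. The construction of covers by
degeneration goes back to Harbater~\cite{Harbater}.

\smallskip

The paper has two parts. In the first we reduce to finitely many groups and choose
their branch cycles. In the second we study Kummer towers, construct the initial
cover, and prove the theorems.

\subsection*{Notations}
We fix a finite group $H$ and a nonempty finite set $\Sigma$ of primes.

$\bullet$ We set $m=\prod_{\ell\in\Sigma}\ell$. A $\Sigma$-number is a positive
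integer dividing a power of $m$, and a $\Sigma$-group is a finite group whose order
is a $\Sigma$-number.

$\bullet$ For a finite abelian group $B$, we set
$d_\ell(B)=\dim_{\F_\ell}B/\ell B$. Thus $d(B)=\max_\ell d_\ell(B)$.

$\bullet$ The Frattini subgroup of $G$ is $\Phi(G)$.

$\bullet$ For an integer $r\geq1$, we consider the condition
$$(C_r)\qquad |\Sigma|=1,\quad\text{or}\quad d_\ell(H^{\ab})<r
\ \text{ for every }\ell\in\Sigma.$$

\section{Group Theory}

\subsection{Reduction to finitely many groups}

\begin{lemm}\label{reduction}
Fix $c\geq0$. There is a finite family of surjections $\Gamma\to H$, whose kernels
are $\Sigma$-groups, with the following property. Let $G$ be an extension of $H$ by
a nilpotent $\Sigma$-group $N$, and let $R\geq1$ be an integer satisfying $(C_R)$,
$d(G^{\ab})\leq R$ and $d(G)\leq R+c$. Set $N_0=N\cap\Phi(G)$. Then one can write
$R=r+k$ with $r\geq1$, $k\geq0$, and find a member $\Gamma$ of the family and an
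isomorphism $G/N_0\simeq W\rtimes\Gamma$ over $H$, such that:
\begin{enumerate}
\item[$(i)$] $W$ is a semisimple $H$-module generated by $k$ elements,
\item[$(ii)$] $d(\Gamma^{\ab})\leq r$, and $(C_r)$ holds.
\end{enumerate}
\end{lemm}

\begin{proof}
Set $r=\min(R,d(H^{\ab})+1)$ and $k=R-r$. Then $(C_r)$ holds, and
$d(H^{\ab})\leq r$.

As $N$ is nilpotent and $\Phi(N)\subset\Phi(G)$, the group $M=N/N_0$ is abelian. It
meets $\Phi(G/N_0)=\Phi(G)/N_0$ trivially. By the theorems of Gasch\"utz
\cite[III.4.4 and III.4.5]{Huppert}, it is a semisimple $H$-module and
$G/N_0\simeq M\rtimes H$. The $M$-components of a system of generators of
$M\rtimes H$ generate the module $M$, so $M$ is generated by $R+c$ elements.

For a simple $H$-module $E$, let $a_E$ be its multiplicity in $M$, and $\nu_E$ its
dimension over its field of endomorphisms. A finite semisimple module is generated
by $b$ elements if and only if each $E$ occurs in it at most $b\nu_E$ times. Write
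$M=W\oplus M'$, where $E$ occurs in $W$ with multiplicity $\min(a_E,k\nu_E)$, and
set $\Gamma=M'\rtimes H$. Then $G/N_0\simeq W\rtimes\Gamma$, and $(i)$ holds. The
module $M'$ is killed by $m$ and is generated by
$R+c-k\leq d(H^{\ab})+1+c$ elements. Hence only finitely many $\Gamma$ arise.

Finally, let $\ell$ be any prime and let $a$ be the multiplicity of the trivial
module $\F_\ell$ in $M$. We have $d_\ell(G^{\ab})=d_\ell(H^{\ab})+a$, and therefore
$$d_\ell(\Gamma^{\ab})=d_\ell(H^{\ab})+\max(0,a-k)
=\max\big(d_\ell(H^{\ab}),\,d_\ell(G^{\ab})-k\big)\leq r.$$
This proves $(ii)$.
\end{proof}

\subsection{Branch cycles and braids}

The braid group on $n$ strands acts on $\Gamma^n$. An elementary braid and its
inverse replace two adjacent entries $(x,y)$ by $(y,y^{-1}xy)$ and by
$(xyx^{-1},x)$.

\begin{lemm}\label{tuples}
Let $\Gamma\to H$ be a surjection of finite groups, and let $r\geq1$ satisfy
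$(C_r)$ and $d(\Gamma^{\ab})\leq r$. There exist a tuple
$(g_1,\dots,g_n)\in\Gamma^n$ and a colouring of $\{1,\dots,n\}$ with $r$ colours,
the colour $i$ being used $n_i\geq3$ times, such that:
\begin{enumerate}
\item[$(i)$] the entries generate $\Gamma$,
\item[$(ii)$] each $n_i$ is prime to $m$,
\item[$(iii)$] for every $\ell\in\Sigma$, the image of $h=g_1\cdots g_n$ in $H$ has
order a power of $\ell$,
\item[$(iv)$] every permutation preserving the colours is induced by a braid which
fixes the tuple.
\end{enumerate}
\end{lemm}

When $|\Sigma|>1$, condition $(iii)$ means that $h$ has trivial image in $H$.

\begin{proof}
Choose generators $b_1,\dots,b_r$ of $H^{\ab}$. If $|\Sigma|>1$, condition $(C_r)$
allows us to assume that the $\Sigma$-primary component of $b_1+\dots+b_r$ is zero.
By Gasch\"utz's lemma \cite[Lemma 17.7.2]{FJ}, the $b_i$ lift to generators
$a_1,\dots,a_r$ of $\Gamma^{\ab}$. Let $a$ be the $\Sigma$-primary component of
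$a_1+\dots+a_r$. If $\Sigma=\{\ell\}$, we lift $a$ to an element $h\in\Gamma$ of
$\ell$-power order. Otherwise $a$ has trivial image in $H^{\ab}$, and we lift it to
an element $h$ of the kernel of $\Gamma\to H$.

The group $\Gamma$ maps onto the product of $\Gamma^{\ab}$ and of all its
nonabelian simple quotients. So we can lift each $a_i$ to a conjugacy class $C_i$
of $\Gamma$, in such a way that $C_1$ is nontrivial in every nonabelian simple
quotient. No maximal normal subgroup contains all the $C_i$, hence they generate
$\Gamma$. We call \emph{letter of colour $i$} a pair $(i,g)$ with $g\in C_i$.

Set $e=m^2|\Gamma|$. We begin the tuple with three consecutive copies of the list
of all letters. We then add letters until each $n_i$ is congruent to $1$ modulo the
$\Sigma$-part of $e$, and to $0$ modulo its prime-to-$\Sigma$ part. The product $h'$
of the entries now has image $a$ in $\Gamma^{\ab}$, so $h'^{-1}h$ is a product of
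commutators. A commutator can be written $x^{e-1}y^{e-1}xy$, where $x$ and $y$ are
products of letters, and in this expression the number of letters of each colour is
a multiple of $e$. After appending such expressions, the product is $h$ and
$(i)$, $(ii)$, $(iii)$ hold.

It remains to prove $(iv)$. When an entry $x$ is moved to the right past an entry
$y$, we may either keep it or replace it by $y^{-1}xy$. Suppose that $u<w$, and
that either $g_u=g_w$, or $g_v^{-1}g_ug_v=g_w$ for some $u<v<w$. We can then bring
the strand $u$ next to the strand $w$, with equal entries. The elementary braid
exchanging two equal entries fixes the tuple. Conjugating back, we obtain a braid
which fixes $(g_1,\dots,g_n)$ and induces the transposition $(u\ w)$.

These transpositions link any two positions carrying the same letter. Thanks to the
three initial lists, they also link a position carrying $(i,x)$ to one carrying
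$(i,y^{-1}xy)$, for every $y\in C_1\cup\dots\cup C_r$. Since these $y$ generate
$\Gamma$, the positions of colour $i$ form a connected graph. The corresponding
transpositions thus generate the symmetric group on these positions.
\end{proof}

\section{Arithmetic applications}

\subsection{Notations}\label{notations}
From now on $q$ is prime to $m|H|$. We use the following conventions.
\begin{itemize}
\item[$\bullet$] $\Fr$ is the Frobenius automorphism of $\overline{\F}_q/\F_q$. A
bar over a curve denotes the base change to a separable closure of its ground
field. Cohomology is \'etale cohomology.
\item[$\bullet$] For a $\Sigma$-number $n$, the map $t\mapsto t^n$ of $\PP^1$ is
denoted by $[n]$. For a nonempty open subset $V$ of
$\Gm=\PP^1\setminus\{0,\infty\}$, we set $V_n=[n]^{-1}(V)$. This is a finite
\'etale cover of $V$. Base points are chosen so that
$\pi_1(V_n)\subset\pi_1(V_{n'})$ when $n'$ divides $n$.
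\item[$\bullet$] A \emph{$\Gamma$-cover} of $\PP^1$ is a smooth, projective,
geometrically connected curve with a faithful action of $\Gamma$ and with quotient
$\PP^1$. If it is \'etale over $V$, it defines a homomorphism
$\rho\colon\pi_1(V)\to\Gamma$, which is surjective on $\pi_1(\overline V)$.
\item[$\bullet$] If moreover a surjection $\Gamma\to H$ is given, every $H$-module
defines a locally constant sheaf on $V$. We keep the same letter for its pull-backs.
For $\ell\in\Sigma$ we set
$$A_\ell=\bigoplus_E\ \bigoplus_{i=0}^{\ell-2}E(i),$$
where $E$ runs over the simple $\F_\ell[H]$-modules and
$E(i)=E\otimes\mu_\ell^{\otimes i}$. Observe that $A_\ell(1)\simeq A_\ell$.
\end{itemize}

\begin{defi}
A closed point $P$ of $\Gm$ over $\F_q$ is \emph{primitive} if $[n]^{-1}(P)$ is a
single closed point for every $\Sigma$-number $n$.
\end{defi}

\subsection{Classical results}

\begin{lemm}\label{capelli}
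Let $P$ be a closed point of $\Gm$ with residue field $F$, and let $\alpha\in F$ be
the value of $t$ at $P$.
\begin{enumerate}
\item[$(i)$] If $[m^2]^{-1}(P)$ is a single closed point, then $P$ is primitive.
\item[$(ii)$] If $\mu_{m^2}\subset F$ and $\alpha\notin F^{\times\ell}$ for every
$\ell\in\Sigma$, then $P$ is primitive.
\end{enumerate}
\end{lemm}

\begin{proof}
The polynomial $X^n-\alpha$ is irreducible over $F$ if and only if
$\alpha\notin F^{\times\ell}$ for all primes $\ell\mid n$, and
$\alpha\notin-4F^{\times4}$ when $4\mid n$ \cite[VI, \S 9]{Lang}. This gives $(i)$.
It also gives $(ii)$, since $-4$ is a square when $\mu_4\subset F$.
\end{proof}

Let $V$ be a smooth affine curve over $\F_q$, and $A$ a locally constant sheaf of
finite $\F_\ell$-vector spaces on it, with $\ell\in\Sigma$. Then
$H^i(V,A)=H^i(\pi_1(V),A)$. These groups vanish for $i\geq3$, so that $H^2(V,-)$ is
right exact. The group $H^2(V,A)$ is the space of coinvariants of $\Fr$ on the
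finite space $H^1(\overline V,A)$, whence
\begin{equation}\label{HS}
\dim H^2(V,A)=\dim H^1(\overline V,A)^{\Fr}.
\end{equation}
If $Q$ is a finite set of closed points and $V'=V\setminus Q$, we have the exact
sequence
\begin{equation}\label{gysin}
H^1(V',A)\to H^0(Q,A(-1))\to H^2(V,A)\to H^2(V',A)\to H^1(Q,A(-1)).
\end{equation}
It is compatible with \'etale pull-back, and its first map is the restriction to
the inertia groups. For these facts, see~\cite{Milne}.

\smallskip

Let $\Gamma$ be a finite group and $e>1$ a multiple of $|\Gamma|$. Recall that an
\emph{admissible} cover with group $\Gamma$ of a stable pointed curve is a nodal
curve over it which is a $\Gamma$-torsor outside the nodes and the marked points.
Its nodes are the points above the nodes, and the stabilizer of a node acts on the
two tangent lines by inverse characters. The cover may be \'etale above a marked
point.

\begin{theo}\label{hurwitz}
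Let $n\geq3$.
\begin{enumerate}
\item[$(i)$] The admissible covers with group $\Gamma$ of stable $n$-pointed curves
of genus $0$ form a smooth and proper Deligne--Mumford stack over $\Z[1/e]$. The
covers of smooth curves form an open substack, which is dense in every fibre.
\item[$(ii)$] Consider $n$ distinct ordered points of $\PP^1$, a $\Gamma$-cover
\'etale outside the first $n-1$ of them, and a point of the cover above the last
one. These data have a fine moduli scheme over $\Z[1/e]$, which is finite and
\'etale over the configuration space of the $n$ points.
\end{enumerate}
\end{theo}

\begin{proof}
For $(i)$, see \cite[\S 3 and Theorem 4.3.2]{ACV}. For $(ii)$, see \cite[\S 4]{RW}
and \cite[XIII]{SGA1}; the chosen point of the cover removes all automorphisms.
\end{proof}

We use the Lang--Weil estimate in the following form.

\begin{lemm}\label{LW}
Let $X$ be a smooth quasi-projective scheme over $\Z[1/e]$, and $\gamma$ an
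automorphism of $X$ of finite order. For all large $q$ prime to $e$, every connected
component $Z$ of $X_{\overline\F_q}$ such that $\Fr(Z)=\gamma(Z)$ contains a point
$x$ such that $\Fr(x)=\gamma(x)$.
\end{lemm}

\begin{proof}
In the twist of $X_{\F_q}$ by $\gamma$, the component $Z$ descends to a
geometrically irreducible variety over $\F_q$, whose rational points are the points
we want. By constructibility, the Betti numbers with compact supports of the
geometric fibres of $X$ are bounded. The trace formula and Deligne's
bounds~\cite{Deligne} then give $q^{\dim Z}(1+O(q^{-1/2}))$ points, with a constant
depending only on $X$.
\end{proof}

\subsection{Cohomology in Kummer towers}

Let $V\subset\Gm$ be a nonempty open subset over $\F_q$, over which a given
$\Gamma$-cover is \'etale, and let $\Gamma\to H$ be a surjection.

\begin{defi}
We say that $V$ is \emph{acyclic} (for this cover) if
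$$\varinjlim_j H^2(V_{\ell^j},A_\ell)=0\qquad\text{for every }\ell\in\Sigma.$$
\end{defi}

By d\'evissage, the same limit then vanishes for every finite
$\F_\ell[H]$-module. The next proposition shows that acyclicity can be detected at
a finite level.

\begin{prop}\label{stability}
Let $\ell\in\Sigma$, and let $A$ be a locally constant sheaf of finite
$\F_\ell$-vector spaces on $V$ such that $A(1)\simeq A$. Set
$h_j=\dim H^2(V_{\ell^j},A)$.
\begin{enumerate}
\item[$(i)$] The sequence $(h_j)$ is nondecreasing.
\item[$(ii)$] If $h_j=h_{j+1}$ for one $j\geq1$, then
$\varinjlim_j H^2(V_{\ell^j},A)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$, and write $X=V_{\ell^j}$ and $X'=V_{\ell^{j+1}}$, with coordinates $x$ and
$x'$ such that $x'^{\ell}=x$. Let $\kappa\in H^1(X,\mu_\ell)$ and
$\kappa'\in H^1(X',\mu_\ell)$ be the Kummer classes of $x$ and $x'$.

Let $\mathcal R$ be the direct image on $X$ of the constant sheaf $\F_\ell$ on
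$X'$. Its stalk is the space of functions on the set of $\ell$-th roots of $x$.
This set is an affine line over $\F_\ell$. The group $\pi_1(X)$ acts on it by affine
maps, with the cyclotomic character as linear part and $\kappa$ as translation
part. Let $\mathcal R_i$ be the subsheaf of polynomial functions of degree at most
$i$, so that $\mathcal R_{-1}=0$ and $\mathcal R_{\ell-1}=\mathcal R$. We have
$\mathcal R_i/\mathcal R_{i-1}=\F_\ell(-i)$. For $1\leq i\leq\ell-1$, the binomial
formula shows that the extension
\begin{equation}\label{twostep}
0\to\F_\ell(1-i)\to\mathcal R_i/\mathcal R_{i-2}\to\F_\ell(-i)\to0
\end{equation}
has class $\pm i\kappa$. The trace $\mathcal R\to\F_\ell$ is surjective, with kernel
$\mathcal R_{\ell-2}$. It induces the corestriction
$$\cor\colon H^2(X',A)=H^2(X,A\otimes\mathcal R)\longrightarrow H^2(X,A),$$
which is surjective because $H^2$ is right exact. This proves $(i)$.

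We claim that $\cor$ is bijective if and only if the following holds:
$$(*_j)\qquad\kappa\cup-\colon H^1(X,A(-1))\to H^2(X,A)\ \text{ is surjective.}$$
As $A(1)\simeq A$, this condition does not change when $A$ is twisted. Write
$T(\mathcal F)=H^2(X,A\otimes\mathcal F)$. By \eqref{twostep}, for any given $i$
with $1\leq i\leq\ell-1$, condition $(*_j)$ is equivalent to the bijectivity of
$T(\mathcal R_i/\mathcal R_{i-2})\to T(\mathcal R_i/\mathcal R_{i-1})$.

Now $\cor$ is the composite of the surjections
$T(\mathcal R)\to T(\mathcal R/\mathcal R_{\ell-3})\to
T(\mathcal R/\mathcal R_{\ell-2})$, so its bijectivity implies $(*_j)$. Conversely,
assume $(*_j)$. We show by induction on $i$ that
$T(\mathcal R_i)\to T(\mathcal R_i/\mathcal R_{i-1})$ is bijective. This is clear
for $i=0$. If it holds for $i-1$, then $T(\mathcal R_{i-2})$ has zero image in
$T(\mathcal R_{i-1})$, hence in $T(\mathcal R_i)$. Therefore
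$T(\mathcal R_i)\simeq T(\mathcal R_i/\mathcal R_{i-2})\simeq
T(\mathcal R_i/\mathcal R_{i-1})$. The case $i=\ell-1$ proves the claim.

Next, we show that $(*_j)$ implies $(*_{j+1})$ when $j\geq1$. The class
$\cor(\kappa')$ is the Kummer class of the norm $(-1)^{\ell-1}x$ of $x'$. The cup
product with this class is surjective onto $H^2(X,A)$. For odd $\ell$ this is
$(*_j)$. For $\ell=2$ it follows from $(*_j)$ by means of the automorphism
$x\mapsto-x$ of $X$ over $V$, which exists because $j\geq1$. Now
$$\cor(\kappa'\cup\res\,y)=\cor(\kappa')\cup y\qquad
\text{for all }y\in H^1(X,A(-1)),$$
and $\cor$ is bijective on $H^2$. Hence $(*_{j+1})$ holds.

If $h_j=h_{j+1}$ with $j\geq1$, we conclude that $(*_{j'})$ holds for all
$j'\geq j$. Finally $\kappa$ vanishes on $X'$, so $(*_j)$ implies that the
restriction $H^2(X,A)\to H^2(X',A)$ is zero. The same is true at every higher
level, and $(ii)$ follows.
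\end{proof}

\begin{lemm}\label{removing}
If $V$ is acyclic and $Q\subset V$ is a finite set of primitive points, then
$V\setminus Q$ is acyclic.
\end{lemm}

\begin{proof}
For $P\in Q$, the residue fields of the points $[\ell^j]^{-1}(P)$ form the
$\Z_\ell$-extension of the residue field of $P$. This extension has
$\ell$-cohomological dimension $0$. Thus the last term of \eqref{gysin} vanishes in
the limit over $j$, and so does the middle term by assumption.
\end{proof}

\subsection{A degenerate cover}\label{sec-degenerate}

In \S\ref{sec-degenerate} and \S\ref{sec-special}, we fix a surjection
$\Gamma\to H$ and an integer $r\geq1$ satisfying $(C_r)$ and
$d(\Gamma^{\ab})\leq r$. We set $e=m^2|\Gamma|$ and assume that $q$ is prime to $e$.
We fix a tuple as in Lemma~\ref{tuples}, and keep the notations $n$, $n_i$ and $h$.

\begin{lemm}\label{tail}
There is an integer $s$, divisible by $e\cdot e!$, such that for all large $q$ there
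exists a $\Gamma$-cover $Y'$ of $\PP^1$ over $F=\F_{q^s}$ with the following
properties:
\begin{enumerate}
\item[$(i)$] it is \'etale outside $\infty$ and distinct closed points
$D_1,\dots,D_r$ of the affine line, of degrees $n_1,\dots,n_r$ over $F$,
\item[$(ii)$] it has an $F$-point $y'$ above $\infty$ with stabilizer
$\langle h\rangle$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $X$ be the scheme over $\Z[1/e]$ classifying the following data: distinct points
$x_1,\dots,x_n,x',x''$ of $\PP^1$; a $\Gamma$-cover \'etale outside
$x_1,\dots,x_n,x'$; a point $y'$ above $x'$ with stabilizer $\langle h\rangle$; and
a point $y''$ above $x''$. In a universal family of tame covers, the reduced
preimage of a marked section is finite and \'etale over the base. By
Theorem~\ref{hurwitz}, the scheme $X$ is therefore smooth and quasi-projective, and
it is a $\mathrm{PGL}_2$-torsor over a fibrewise dense open substack of a smooth
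proper stack. Hence the connected components of its geometric fibres are
parametrized by a finite \'etale $\Z[1/e]$-scheme $\Pi$. Let $b$ be the degree of
$\Pi$, and set $s=e\cdot e!\cdot b!$.

Let $\sigma$ be a permutation of $\{1,\dots,n\}$ whose cycles are the $r$ colour
classes. It acts on $X$ and on $\Pi$. By the Riemann existence theorem, the tuple
$(g_1,\dots,g_n)$ defines a point of $X(\C)$. Here $x_1,\dots,x_n$ lie inside a
disc, the base point $x''$ is on its boundary, and $x'$ lies outside, with
monodromy $h^{-1}$. By Lemma~\ref{tuples}$(iv)$, a braid in this disc gives a path
from this point to its image under $\sigma$; the points $y'$ and $y''$ do not move
along the path. So the fixed locus of $\sigma$ in $\Pi$ is nonempty. As it is open
and closed, it meets every fibre.

Thus $X_{\overline\F_q}$ has a component stable under $\sigma$. This component is
stable under $\Fr^s$, by the choice of $s$. For large $q$, Lemma~\ref{LW} provides
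a point $x$ with $\Fr^s(x)=\sigma(x)$. The corresponding cover descends to $F$,
together with $x'$ and $y'$, and the points of colour $i$ form a single closed
point. It remains to move $x'$ to $\infty$.
\end{proof}

Set $K=\F_q((u))$ and $\mathcal O=\F_q[[u]]$. Let $\varphi$ be an element of the
absolute Galois group of $K$ which induces $\Fr$ on $\overline\F_q$.

\begin{prop}\label{degenerate}
For all large $q$, there exist disjoint \'etale divisors $S_1,\dots,S_r$ of $\Gm$
over $K$, of degrees $sn_1,\dots,sn_r$, and a $\Gamma$-cover of $\PP^1_K$ which is
\'etale outside $S=\bigcup S_i$ and has a $K$-point above $\infty$, such that, with
$V=\Gm\setminus S$:
\begin{enumerate}
\item[$(i)$] $\varphi$ acts transitively on the geometric points of
$[m^2]^{-1}(S_i)$, for every $i$,
\item[$(ii)$] for every $\ell\in\Sigma$ and every $j\geq0$, one has
$$\dim H^1(\overline V_{\ell^j},A_\ell)^{\varphi}\leq(sn+4)\dim A_\ell.$$
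\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the special fibre.}
Take $F$, $Y'$ and $y'$ as in Lemma~\ref{tail}. Since $q^{e!}\equiv1\pmod e$ and
$e\cdot e!$ divides $s$, the integer $e$ divides $(q^s-1)/(q-1)$. Let $\alpha$ be a
generator of $F^\times$, and let $P$ be the corresponding closed point of $\Gm$ over
$\F_q$. Its residue field is $F$, and it is primitive by Lemma~\ref{capelli}$(ii)$.

The ray class field of $\F_q(t)$ of conductor $P$ in which $\infty$ splits
completely has group $F^\times/\F_q^\times$. It is totally ramified at $P$ and
unramified elsewhere \cite[Chapter 12]{Rosen}. A subfield of it gives an
$\langle h\rangle$-cover $Z$ of $\PP^1_{\F_q}$. The unique point $z$ of $Z$ above
$P$ has residue field $F$. The group $\langle h\rangle$ acts on the tangent lines at
$z$ and at $y'$ by faithful characters with values in $F^\times$. After composing
its action on $Z$ with an automorphism of $\langle h\rangle$, we may assume that
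these characters are inverse to each other.

Let $X_0$ be the curve over $\F_q$ obtained by gluing the point $P$ of
$\PP^1_{\F_q}$ to the point $\infty$ of $\PP^1_F$. Geometrically it is a comb with
$s$ teeth. We mark $0$ and $\infty$ on the handle, and $D_1,\dots,D_r$ on the teeth.
Let $Y_0$ be obtained from $\Gamma\times^{\langle h\rangle}Z$ and $Y'$ by gluing
$(g,z)$ to $gy'$, for all $g\in\Gamma$. Then $Y_0\to X_0$ is a geometrically
connected admissible cover with group $\Gamma$, defined over $\F_q$.

\smallskip
\emph{Step 2: smoothing.}
This cover is an $\F_q$-point of the quotient of the stack of
Theorem~\ref{hurwitz}$(i)$, for $sn+2$ marked points, by the product of the
symmetric groups of degrees $sn_i$. This quotient is smooth, and the boundary is
nowhere dense in its fibres. Choosing an arc which is not contained in the boundary,
we extend $Y_0\to X_0$ to an admissible cover $\mathcal Y\to\mathcal X$ over
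$\mathcal O$ with smooth generic fibre. This fibre is geometrically connected, since
$Y_0$ is geometrically connected and reduced. It has a $K$-point above $\infty$, by
Hensel's lemma.

The linear system of the section $\infty$ contracts the teeth. It gives a morphism
$t\colon\mathcal X\to\PP^1_{\mathcal O}$, which is an isomorphism outside the teeth.
We normalize it so that it sends the two marked sections to $0$ and $\infty$ and
induces the given coordinate on the handle. The point $D_i$ extends to a marked
divisor $\mathrm{Spec}\,\mathcal O_i$ of $\mathcal X$, where $\mathcal O_i$ is the
unramified extension of $\mathcal O$ of degree $sn_i$. Let $S_i$ be its generic
fibre.

The value of $t$ in $\mathcal O_i$ is a unit with reduction $\alpha$. The polynomial
$X^{m^2}-\alpha$ is irreducible over $F$. It stays so over the residue field of
$\mathcal O_i$, whose degree $n_i$ over $F$ is prime to $m$. Hence
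$[m^2]^{-1}(S_i)$ is the spectrum of an unramified field extension of $K$. This
proves $(i)$.

\smallskip
\emph{Step 3: the bound.}
Fix $\ell\in\Sigma$, and write $A=A_\ell$ and $a=\dim A$. For a finite-dimensional
space $M$ with an action of $\varphi$, let $f(M)$ be the common dimension of the
kernel and of the cokernel of $\varphi-1$. This number does not increase when $M$ is
replaced by a subquotient, and it is subadditive in exact sequences. If $M$ is a
direct sum of subspaces permuted transitively by $\varphi$, then $f(M)$ is at most
the dimension of one of them.

Let $U_j=V_{\ell^j}\cup\{0,\infty\}\subset\PP^1_K$. The space
$H^1(\overline U_j,A)$ has codimension at most $2a$ in
$H^1(\overline V_{\ell^j},A)$. It is therefore enough to show that
$f(H^1(\overline U_j,A))\leq(sn+2)a$.

Let $\Psi_j$ be the complex of nearby cycles, for the smooth model
$\PP^1_{\mathcal O}$, of the derived direct image of $A$ under $U_j\to\PP^1_K$
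\cite[XIII]{SGA7}. Let $\Psi_j^i$ be its cohomology sheaves on
$\PP^1_{\overline\F_q}$. Proper base change gives a $\varphi$-equivariant exact
sequence
\begin{equation}\label{leray}
0\to H^1(\PP^1_{\overline\F_q},\Psi^0_j)\to H^1(\overline U_j,A)\to
H^0(\PP^1_{\overline\F_q},\Psi^1_j)\to H^2(\PP^1_{\overline\F_q},\Psi^0_j).
\end{equation}
Let $B_j$ be the set of geometric points of $[\ell^j]^{-1}(P)$. Since $P$ is
primitive, $\varphi$ acts transitively on $B_j$.

The cover $\mathcal Y$ is \'etale over the complement in $\PP^1_{\mathcal O}$ of the
closure of $S$, and this closure meets the special fibre only at $P$. So $A$ extends
to a locally constant sheaf on this complement. Let $A^0$ be its restriction to
$\PP^1_{\F_q}\setminus\{P\}$. Outside $B_j$, local acyclicity of smooth morphisms
shows that $\Psi_j$ is the sheaf $[\ell^j]^*A^0$, placed in degree $0$. At the
points of $B_j$ the map $[\ell^j]$ is \'etale, so the stalks of $\Psi_j$ are those of
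$\Psi_0$ at the points of $B_0$.

We first bound the third term of \eqref{leray}. The prime-to-$p$ fundamental group
of $\overline U_0$ is generated by $sn$ elements, so
$\dim H^1(\overline U_0,A)\leq sna$. Moreover
$H^2(\PP^1_{\overline\F_q},\Psi^0_0)=H^2_c(\PP^1_{\overline\F_q}\setminus B_0,A^0)$
has dimension at most $a$. By \eqref{leray} for $j=0$, the stalks of $\Psi_0^1$ have
dimension at most $(sn+1)a$. By transitivity on $B_j$, we obtain for every $j$
$$f\big(H^0(\PP^1_{\overline\F_q},\Psi^1_j)\big)\leq(sn+1)a.$$

We now bound $H^1(\PP^1_{\overline\F_q},\Psi^0_j)$, which is a quotient of
$H^1_c(\PP^1_{\overline\F_q}\setminus B_j,[\ell^j]^*A^0)$. Over the handle, the
cover is induced from $Z$, and the image of $\langle h\rangle$ in $H$ is an
$\ell$-group by Lemma~\ref{tuples}$(iii)$. Hence $A^0$ has a filtration, defined over
$\F_q$, with $a$ graded pieces of the form $\F_\ell(i)$. As
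$H^1(\PP^1_{\overline\F_q},\F_\ell)=0$, the space
$H^1_c(\PP^1_{\overline\F_q}\setminus B_j,\F_\ell(i))$ is a quotient of
$\bigoplus_{x\in B_j}\F_\ell(i)$, for which $f\leq1$. Therefore
$$f\big(H^1(\PP^1_{\overline\F_q},\Psi^0_j)\big)\leq a.$$
Adding the two bounds gives $(ii)$.
\end{proof}

\subsection{An acyclic cover over $\F_q$}\label{sec-special}

\begin{prop}\label{acyclic}
For all large $q$ prime to $e$, there exist primitive points $P_1,\dots,P_r$ of
$\Gm$ and a $\Gamma$-cover of $\PP^1_{\F_q}$, \'etale outside these points, for which
$V=\Gm\setminus\{P_1,\dots,P_r\}$ is acyclic.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the scheme over $\Z[1/e]$ classifying disjoint \'etale divisors
$S_1,\dots,S_r$ of $\Gm$ of degrees $sn_1,\dots,sn_r$, together with a
$\Gamma$-cover of $\PP^1$ \'etale outside them and a point above $\infty$. It is
smooth and quasi-projective by Theorem~\ref{hurwitz}$(ii)$. Set
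$$C=(sn+4)\max_{\ell\in\Sigma}\dim A_\ell.$$
Neither $\mathcal M$ nor $C$ depends on $q$.

Over $\mathcal M$ we have the finite \'etale schemes $[m^2]^{-1}(S_i)$. The spaces
$H^1(\overline V_{\ell^j},A_\ell)$ are the stalks of locally constant sheaves on
$\mathcal M$. Indeed, the universal $V_{\ell^j}$ is the complement of a relative
\'etale divisor of $\PP^1$, along which $A_\ell$ is tamely ramified
\cite[XIII, \S 2]{SGA1}. Choose a finite group $\Delta$ and a $\Delta$-torsor
$X\to\mathcal M$ which trivializes these schemes, and these sheaves for all
$\ell\in\Sigma$ and $j\leq C+2$. Let $q$ be so large that
Proposition~\ref{degenerate} applies, and that Lemma~\ref{LW} applies to
$(X,\gamma)$ for all $\gamma\in\Delta$.

Proposition~\ref{degenerate} gives a $K$-point of $\mathcal M$. Lift it to a
geometric point $x$ of $X$, and let $\gamma\in\Delta$ be such that
$\varphi(x)=\gamma(x)$. The component $Z$ of $X_{\overline\F_q}$ on which $x$ lies
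satisfies $\Fr(Z)=\gamma(Z)$. So there is a point $x_0\in X(\overline\F_q)$ with
$\Fr(x_0)=\gamma(x_0)$. Its image in $\mathcal M$ is an $\F_q$-point. On the fibres
at this point of the schemes and sheaves trivialized by $X$, the Frobenius acts as
$\varphi$ does in Proposition~\ref{degenerate}.

Consider the corresponding cover over $\F_q$. Each $[m^2]^{-1}(S_i)$ is a single
closed point. Hence $S_i$ is a closed point $P_i$, which is primitive by
Lemma~\ref{capelli}$(i)$. For $\ell\in\Sigma$, formula \eqref{HS} shows that the
dimensions $h_j=\dim H^2(V_{\ell^j},A_\ell)$ are at most $C$ for $j\leq C+2$. By
Proposition~\ref{stability}$(i)$,
$$0\leq h_1\leq h_2\leq\dots\leq h_{C+2}\leq C.$$
Two consecutive terms are equal, and Proposition~\ref{stability}$(ii)$ concludes the
proof.
\end{proof}

\begin{rema}
Apply acyclicity to the module $\F_\ell[H]$. By Shapiro's lemma, the kernel of
$\bigcap_j\pi_1(V_{\ell^j})\to H$ has trivial $H^2$ with coefficients in $\F_\ell$.
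Its maximal pro-$\ell$ quotient is therefore free. In this sense, the $H$-cover
behaves at the top of the tower like an $\ell$-rational number field.
\end{rema}

\subsection{Proof of Theorems~\ref{theoA} and~\ref{theoB}}

Both results are consequences of the following one.

\begin{theo}\label{main}
Fix $c\geq0$. There exists $q_0=q_0(H,\Sigma,c)$ with the following property. Let
$q>q_0$ be prime to $m|H|$. Let $G$ be an extension of $H$ by a nilpotent
$\Sigma$-group $N$, and let $R\geq1$ be an integer satisfying $(C_R)$,
$d(G^{\ab})\leq R$ and $d(G)\leq R+c$. Then $r_q(G)\leq R$.
\end{theo}

\begin{proof}
The construction in Lemma~\ref{reduction} produces only finitely many pairs
$(\Gamma,r)$, since it gives $r\leq d(H^{\ab})+1$. We choose $q_0$ so that
Proposition~\ref{acyclic} applies to all of them. Given $G$ and $R$, we take
$\Gamma$, $r$, $k$, $N_0$ and $W$ from that lemma. Let $w_1,\dots,w_k$ generate the
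module $W=\bigoplus_{\ell\in\Sigma}W_\ell$.

The kernel $N'$ of $G\to\Gamma$ is contained in $N$, so it is the product of its
Sylow subgroups $N'_\ell$. Set $G_\ell=G/\prod_{\ell'\neq\ell}N'_{\ell'}$. Then $G$
is the fibre product of the groups $G_\ell$ over $\Gamma$. The quotient of $G_\ell$
by the image of $N_0$ is $W_\ell\rtimes\Gamma$.

Let $\rho\colon\pi_1(V)\to\Gamma$ be given by Proposition~\ref{acyclic}, and let $L$
be the function field of the cover. It is unramified at $0$ and at $\infty$.

\smallskip
\emph{Step 1: auxiliary places.}
The extension $L(\mu_{m^2},t^{1/m})/L(\mu_{m^2})$ is totally ramified above $0$, so
it is cyclic of degree $m$. By the Chebotarev density theorem, there are distinct
closed points $Q_1,\dots,Q_k$ of $V$ whose Frobenius automorphisms generate its
Galois group. They split completely in $L(\mu_{m^2})$, and they are primitive by
Lemma~\ref{capelli}$(ii)$. Set $Q=\{Q_1,\dots,Q_k\}$ and $V'=V\setminus Q$. By
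Lemma~\ref{removing}, $V'$ is acyclic.

\smallskip
\emph{Step 2: lifting to $G_\ell$.}
Fix $\ell\in\Sigma$. As $Q_i$ splits completely in $L(\mu_\ell)$, the choice of a
place above it identifies $H^0(Q_i,W_\ell(-1))$ with $W_\ell$. The
$\ell$-components of $w_1,\dots,w_k$ thus define an element of $H^0(Q,W_\ell(-1))$.
Since $V$ is acyclic, its image in $H^2(V,W_\ell)$ vanishes on some $V_{\ell^j}$. By
\eqref{gysin}, we obtain a class in $H^1(V'_{\ell^j},W_\ell)$ with these residues. A
cocycle in this class lifts the restriction of $\rho$ to a homomorphism
$$\pi_1(V'_{\ell^j})\longrightarrow W_\ell\rtimes\Gamma,$$
which maps an inertia group above $Q_i$ onto the group generated by the
$\ell$-component of $w_i$.

The kernel of $G_\ell\to W_\ell\rtimes\Gamma$ is an $\ell$-group. We filter it by
chief factors of $G$. The nilpotent normal subgroup $N$ centralizes them, so they are
simple $\F_\ell[H]$-modules. The obstruction to lifting through such a factor $E$
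lies in $H^2(V'_{\ell^j},E)$. It vanishes after increasing $j$, because $V'$ is
acyclic. After finitely many steps we obtain a lift
$\rho_\ell\colon\pi_1(V'_{\ell^{j(\ell)}})\to G_\ell$.

\smallskip
\emph{Step 3: the cover with group $G$.}
Set $\nu=\prod_{\ell\in\Sigma}\ell^{j(\ell)}$. The $\rho_\ell$ define a lift
$\pi_1(V'_\nu)\to G$ of $\rho$. It maps the inertia groups at $0$ and $\infty$ into
$N'$, whose order is prime to $p$. By Abhyankar's lemma, its restriction
$$\widetilde\rho\colon\pi_1(V'_{\nu'})\longrightarrow G,\qquad\nu'=\nu|N'|,$$
is unramified at $0$ and $\infty$. The curve $V'_{\nu'}$ is an open subset of
$\PP^1_{\F_q}$. As the $P_i$ and the $Q_i$ are primitive, its complement consists of
$0$, $\infty$ and $r+k=R$ other closed points. Hence $\widetilde\rho$ is ramified at
no more than $R$ places.

It remains to see that the image $G'$ of the geometric fundamental group under
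$\widetilde\rho$ is $G$. The map $[\nu']$ is totally ramified at $0$, where $L$ is
unramified. So the pull-back of the $\Gamma$-cover is geometrically connected, and
$G'$ maps onto $\Gamma$. It follows that the image of $G'\cap N'$ in $W=N'/N_0$ is a
submodule. This submodule contains the images of the inertia groups above the $Q_i$,
which are unchanged by \'etale pull-back. Being the sum of its primary components,
it contains the $\ell$-components of all the $w_i$, and so it is equal to $W$.
Therefore $G'N_0=G$. Since $N_0\subset\Phi(G)$, we conclude that $G'=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoA}]
Apply Theorem~\ref{main} with $\Sigma=\{\ell\}$ and $R=\max(1,d(G^{\ab}))$. The
opposite inequality was recalled in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoB}]
We have $d_\ell(H^{\ab})\leq d(G^{\ab})$ for every $\ell$. Thus $(C_R)$ always holds
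for $R=d(G^{\ab})+1$. Outside the stated exception, it also holds for
$R=\max(1,d(G^{\ab}))$. We conclude by Theorem~\ref{main}.
\end{proof}

\subsection{Consequences}

\begin{coro}\label{coro-profinite}
Let $\mathcal G$ be a finitely generated profinite group with an open normal
pro-$\ell$ subgroup $\mathcal N$, for instance a compact $\ell$-adic Lie group. There
exists $q_0$ such that, for every $q>q_0$ prime to $\ell[\mathcal G:\mathcal N]$,
all the nontrivial finite quotients $G$ of $\mathcal G$ satisfy
$r_q(G)=\max(1,d(G^{\ab}))$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{theoA} to each of the finitely many quotients $H$ of
$\mathcal G/\mathcal N$, taking for $c$ the number of generators of $\mathcal G$.
\end{proof}

When $d(G)-d(G^{\ab})$ is not bounded, we still get a bound which does not involve
the order of $G$.

\begin{coro}
Let $H$ be a finite group and $\ell$ a prime. There exists $q_0(H,\ell)$ such that,
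for every $q>q_0(H,\ell)$ prime to $\ell|H|$, one has $r_q(G)\leq d(G)$ for all the
extensions $G$ of $H$ by $\ell$-groups.
\end{coro}

\begin{proof}
For $G\neq1$, apply Theorem~\ref{main} with $\Sigma=\{\ell\}$, $c=0$ and $R=d(G)$.
\end{proof}

\begin{rema}
The degrees of the ramified places grow with $G$, and this cannot be avoided. For
example, a place of degree $\delta$ with tame inertia group of order $\ell^k$
satisfies $\ell^k\mid q^\delta-1$.
\end{rema}

\begin{exem}
Let $H$ be a nonabelian finite simple group, and let $G$ be any finite group with
$G/\Phi(G)\simeq H$. Then $G$ is perfect, $d(G)=d(H)$, and $\Phi(G)$ is a nilpotent
group whose order involves only primes dividing $|H|$. By Theorem~\ref{theoB}, for
every large $q$ prime to $|H|$, \emph{all} these groups $G$ are Galois groups of
extensions of $\F_q(t)$, with constant field $\F_q$, which are ramified at a single
place.
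\end{exem}

\end{document}
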